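\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\def\proof{\par\noindent{\it Proof: }}
\def\qed{\hfill$\square$\par\medskip}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\L{{\cal L}}\def\M{{\cal M}}\def\G{{\cal G}}
\def\mf{\mathfrak}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}
\def\si{\sigma}\def\om{\omega}\def\eps{\epsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}
\title{Classification theorems for moduli schemes of planar linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, near their real points, the moduli schemes of planar
linkages without collinear realizations are exactly the unramified double
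covers of projective real schemes. No extra copies appear, nilpotents are
preserved, and the equations are the original edge equations. In particular, a
closed manifold of positive dimension is the real locus of a nonsingular moduli
scheme if and only if it admits a free involution.
\end{abstract}

\section{Introduction}

A {\em linkage} $\L=(L,\ell,e^*)$ consists of a finite connected simple graph
$L$, positive edge-lengths $\ell$, and a base edge $e^*=[v_1v_2]$. Its
{\em moduli scheme} ${\mf M}(\L)$ is the affine scheme over $\R$ given by the
following equations in the positions $\phi(v)\in\R^2=\C$ of the vertices:
\begin{itemize}
\item $|\phi(v)-\phi(w)|^2=\ell[vw]^2$ for all edges $[vw]$;
\item $\phi(v_1)=0$ and $\phi(v_2)=\ell(e^*)$.
\end{itemize}
Its real points are the {\em realizations}, and they form the {\em moduli
space} $\M(\L)$. Reflection in the real axis is an involution $\si$ of
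${\mf M}(\L)$. The realizations fixed by $\si$ are called {\em collinear}.

Kapovich and Millson \cite[Theorem B]{KM} proved that for each compact real
algebraic set $S$ some $\M(\L)$ is Nash isomorphic to a finite disjoint union
of copies of $S$. This does not decide which spaces are themselves moduli
spaces. Nor does it describe the schemes ${\mf M}(\L)$: their linkages contain
degenerate triangles, whose equations have to be changed to avoid unwanted
nilpotents. We address both problems.

Schemes will be of finite type over $\R$, and those to be realized are assumed
to have real points. An {\em entire birational isomorphism} of schemes is an
isomorphism between Zariski open subschemes which contain all the real points.
For real algebraic sets the term has its usual meaning: a bijection given in
both directions by rational functions without poles. Let
${\mf T}^n=\{x_j^2+y_j^2=1,\ j=1,\dots,n\}$, with real locus $T^n$, coordinates
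$z_j=x_j+iy_j$ and involution $\si(x,y)=(x,-y)$. The points of $\{\pm1\}^n$
will be called {\em flat}. We prove

\medskip\noindent
{\bf Theorem A.} {\em Let ${\mf Y}\subset{\mf T}^n$ be a $\si$-invariant closed
subscheme whose real locus $Y$ contains at most one flat point. There is a
linkage $\L$ with input vertices $P_1,\dots,P_n$ such that the input map
$p(\phi)=(\phi(P_1),\dots,\phi(P_n))$ is an entire birational isomorphism
$\M(\L)\to Y$. If $Y$ has no flat point, then $p$ is an entire birational
isomorphism of the schemes ${\mf M}(\L)$ and ${\mf Y}$. If ${\mf Y}$ is defined
over $\Q$, all edges can be taken of length $1$ or $2$.}

\medskip
This leads to an intrinsic classification.

\medskip\noindent
{\bf Theorem B.} {\em Up to equivariant entire birational isomorphism, the
following two classes coincide:

(1) the pairs $({\mf M}(\L),\si)$, where $\L$ has no collinear realization;

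(2) the projective schemes over $\R$ with an involution which fixes no complex
point.}

\medskip
There is no scheme-theoretic universality for the remaining linkages. At a
collinear realization the dimension of the Zariski tangent space determines the
number of vertices, and ${\mf M}(\L)$ is singular there unless $L$ is a tree
(Lemma \ref{coll}). Hence the nonsingular moduli schemes are the tori and the
nonsingular members of class (2). Here and below ``nonsingular'' refers to the
real points.

The case of a trivial double cover gives

\medskip\noindent
{\bf Theorem B$'$.} {\em Every projective scheme over $\R$, and every affine
scheme over $\R$ with compact real locus, is entire birationally isomorphic to
the scheme of realizations of a planar linkage with three fixed vertices.}

\medskip
It was noted in \cite{KM} that a manifold with no nontrivial involution, other
than a point, is not a moduli space. The exact condition is stronger.

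\medskip\noindent
{\bf Corollary C.} {\em Let $M$ be a closed smooth manifold of positive
dimension. There is a linkage with ${\mf M}(\L)$ nonsingular and $\M(\L)$
diffeomorphic to $M$ if and only if $M$ admits a free smooth involution. Each
such involution can be realized as $\si$. If $H^1(M;\R)=0$, the same criterion
holds with no condition on ${\mf M}(\L)$.}

\medskip
For instance, the Klein bottle and the K3 surface are moduli spaces, whereas
$\R\P^2$ and $\C\P^2$ are not. If we forget the scheme structure, we can also
allow a collinear realization.

\medskip\noindent
{\bf Theorem D.} {\em Up to equivariant Nash isomorphism, the moduli spaces of
linkages with exactly one collinear realization are the compact algebraic sets
$X\subset\R^k$ with $0\in X=-X$. If $\L$ has more than one collinear
realization, then $H^1(\M(\L);\R)\ne0$.}

\begin{rem}
Theorems B and D together describe all moduli spaces with vanishing first Betti
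number. We do not classify the sets $\M(\L)$ for linkages with two or more
collinear realizations. Theorem A is false for two flat points, see
\S\ref{final}.
\end{rem}

Two difficulties have to be overcome. First, a vertex attached by two edges
usually has two positions, and a device which excludes one of them brings new
vertices with the same defect. Second, one cannot stiffen a degenerate triangle
by a truss, as in \cite{K1}. Indeed, the orientation of a nondegenerate triangle
is locally constant and is reversed by $\si$, so there is no such triangle when
$\M(\L)$ is connected. We therefore do not compose functional linkages. Instead
we take a large finite family $U$ of rational functions of modulus one on a
torus, and show that its linear relations determine it, both pointwise and
infinitesimally (\S\ref{anti}, \S\ref{fun}). The linkage is obtained from a
ball in a Cayley graph of the additive group generated by finitely many
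multiples of $U$ (\S\ref{lat}, \S\ref{real}). Earlier work is discussed in
\S\ref{hist}.

\section{Some real algebraic geometry}

In this section we move the spaces to be realized into a torus. The
substitution $z=(1+is)/(1-is)$ identifies ${\mf T}^1$ with $\P^1-\{\pm i\}$.
Then $\si$ becomes $s\mapsto-s$, and its only complex fixed points in
$(\P^1)^n$ are the flat points $\{0,\infty\}^n$.

\begin{lem}\label{odd}
Let $A$ be a finitely generated $\R$-algebra with an involution, and let $I$ be
the ideal generated by its odd elements. If $\dim_\R A/I\le1$, then $A$ is
generated by finitely many odd elements.
\end{lem}
\proof An even element can be written as $c+\sum a_kb_k$ with $c\in\R$ and
$a_k$ odd. Taking even parts, we may assume that the $b_k$ are odd too. \qed

\begin{lem}\label{proj}
Let ${\mf X}$ be a projective scheme over $\R$ with an involution $\tau$ which
fixes no complex point. Then ${\mf X}$ is equivariantly entire birationally
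isomorphic to an invariant closed subscheme of some ${\mf T}^n$ without flat
points.
\end{lem}
\proof Let $q$ be a complex point of ${\mf X}$. Choose a quadric without real
points which misses $q$ and $\tau q$. Removing from ${\mf X}$ its intersection
with the quadric and the $\tau$-image of that intersection, we get an invariant
affine open subscheme ${\mf U}$ which contains $q$ and all real points. If $q$
is not real, there is a regular function on ${\mf U}$, defined over $\R$, with
the values $i$ at $q$ and $-i$ at $\tau q$. (These conditions are compatible
also when $\tau q=\bar q$.) Its odd part $s$ satisfies $s(q)=i$.

The set $\{q'\in{\mf U}(\C):s(q')\notin\R\}$ is Zariski open in ${\mf X}(\C)$
regarded as a real algebraic variety. By the Noetherian property, finitely many
such sets, given by pairs $({\mf U}_k,s_k)$, cover all nonreal points. Add to
this list odd generators of the coordinate ring of one subscheme ${\mf U}$ as
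above; they exist by Lemma \ref{odd}, since $\tau$ has no fixed points. We get
an equivariant immersion
$$
s=(s_1,\dots,s_n):\ \textstyle\bigcap_k{\mf U}_k\longrightarrow(\P^1)^n .
$$

Let $(q,a)$ be a complex point in the closure of the graph of $s$ in
${\mf X}\times(\P^1)^n$. Then $a_k=s_k(q)$ whenever $q\in{\mf U}_k$. So if $a$
is real, then $q$ is real and $(q,a)$ lies in the graph. Since ${\mf X}$ is
projective, the boundary of the graph projects onto a closed subset of
$(\P^1)^n$, and we have shown that this subset has no real points. Over its
complement $\Omega$ the immersion $s$ is closed. Let ${\mf Y}$ be the
scheme-theoretic closure in ${\mf T}^n$ of the part of the image lying in
$\Omega\cap{\mf T}^n$. It is entire birationally isomorphic to ${\mf X}$. It
has no flat points, because at a real point of ${\mf X}$ the $s_k$ are finite
and not all zero. \qed

\begin{lem}\label{man}
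A closed smooth manifold $M$ with a free smooth involution $\tau$ is
equivariantly diffeomorphic to the real locus of a nonsingular invariant closed
subscheme of some ${\mf T}^n$ without flat points.
\end{lem}
\proof By a theorem of Benedetti and Tognoli \cite{BT}, the closed manifold
$M/\tau$ is diffeomorphic to a nonsingular real algebraic set $Q$ on which every
real vector bundle is induced by an entire rational map to a Grassmannian. So
the covering $M\to Q$ is induced by an entire rational map $Q\to\R\P^b$. By
\cite[Corollary 2.5.14]{AK} we may assume that $Q\subset\R^a$ is Zariski closed
in $\R\P^a$. The Segre embedding carries the graph of this map to a nonsingular
algebraic set $Q'\subset\R\P^{n-1}$. The tautological bundle of $\R\P^a$ is
trivial on $Q$, so the preimage of $Q'$ in $S^{n-1}$ is equivariantly
diffeomorphic to $M$.

Let $\Sigma\subset T^n$ be the hypersurface $\sum(1-x_j)=1/2$. It has no flat
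points and is nonsingular. On $\Sigma$ we have $x_j=\sqrt{1-y_j^2}\ge1/2$, and
the function $\sum(1-\sqrt{1-y_j^2})$ has positive derivative along rays from
the origin. Hence $y/|y|:\Sigma\to S^{n-1}$ is an equivariant diffeomorphism.
The required subscheme is defined by the equation of $\Sigma$ together with the
homogeneous ideal of $Q'$, written in the variables $y_j$. \qed

\begin{lem}\label{one}
A compact algebraic set $X\subset\R^k$ with $0\in X=-X$ is equivariantly Nash
isomorphic to an invariant algebraic subset of $T^{2k}$ with exactly one flat
point.
\end{lem}
\proof Put $\mu=2^{-2k-1}\prod_j(2+z_j+z_j^{-1})$, so that $0\le\mu\le1/2$ on
$T^k$. Define an equivariant map $W:T^k\to T^{2k}$ by
$$
W_j^\pm=\frac{1\pm a_j}{1\pm b_j},\qquad a_j=\mu z_j,\quad b_j=\mu/z_j .
$$
At ${\bf 1}=(1,\dots,1)$ we have $d\arg W_j^+=\frac23\,d\arg z_j$, so $W$ is a
Nash embedding on a neighborhood of ${\bf 1}$. Rescale $X$ so that, as a subset
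of $\R^k\subset(\R\P^1)^k=T^k$, it lies in this neighborhood. Then ${\bf 1}$ is
the only flat point of $W(X)$. It remains to show that $W(X)$ is algebraic.

Let $V$ be the complex Zariski closure of $X$ in $(\C^*)^k$. At a point of
$(V\cap T^k)-X$ some $z_j$ equals $-1$, so $\mu=0$ and $W={\bf 1}$. Thus
$W(V\cap T^k)=W(X)$. The image of $V$ under the rational map $W$ is
constructible, so its classical closure is algebraic. It therefore suffices to
show that $W(X)$ contains every limit $w\in T^{2k}$ of values of $W$ along a
sequence in $V$. We pass to subsequences freely.

If the sequence converges in $T^k$ we are done. Otherwise some $|z_j|$ has a
limit in $[0,\infty]$ other than $1$. By symmetry assume that
$b_j/a_j=z_j^{-2}\to\theta$ with $|\theta|<1$. If $a_j\to\infty$, then
$1/W_j^+\to\theta$, which is impossible. So $a_j\to a\in\C$ and
$|1\pm a|=|1\pm\theta a|$. Adding the squares of these two equations gives
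$a=0$. Hence $a_lb_l=\mu^2=a_jb_j\to0$ for every $l$. One of $a_l,b_l$ then
tends to $0$, and since $|W_l^\pm|\to1$, so does the other. Thus $w={\bf 1}$.
\qed

\section{The antiparallelogram}\label{anti}

Consider quotients $P/Q$ of Laurent polynomials with real coefficients, where
$Q$ has no zeros on the torus. Such a function is {\em unimodular} if it has
modulus one on the torus.

\begin{dfn}
Let $U$ be a finite set of unimodular functions. A {\bf relation} is an identity
$\sum_{u\in U}n_uu=0$ with $n_u\in\Z$. A {\bf solution} is a map $\la:U\to S^1$
with $\sum n_u\la(u)=0$ for all relations. A {\bf flex} at a point $\eta$ of the
torus is a map $\om:U\to\R$ with $\sum n_u\om(u)u(\eta)=0$ for all relations.
\end{dfn}

For $0<t<1$ put $B_t(x)=(x-t)/(1-tx)$. This is a bijection of $S^1$ which fixes
$\pm1$. If $v,g$ are unimodular and $B=B_t(g)$, then
\begin{equation}\label{ap}
vB-t\,vgB=vg-t\,v .
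\end{equation}
The four terms are the sides of an antiparallelogram. For the rest of this
section $t\in\Theta:=\{\frac12,\frac13,\frac15\}$, so that (\ref{ap}) divided by
$t$ is a relation. Put
$$
A(v,g,t)=\{v,vg,vB,vgB\},\qquad A'(v,g,t)=A(v,g,t)\cup A(v/g,g,t).
$$

\begin{lem}\label{rev}
Let $\la$ be a solution, $x=\la(v)/\la(v/g)$ and $x'=\la(vg)/\la(v)$.

(a) If $A'(v,g,t)\subset U$ for all $t\in\Theta$, then $x'=x^{\pm1}$.

(b) If $A'(v,g,t)\subset U$ and $x'=x$, then $\la(vg^kB)=\la(vg^k)B_t(x)$ for
$k=-1,0,1$.
\end{lem}
\proof We have $\la(vB)-t\la(vgB)=\la(v)(x'-t)\ne0$. Two circles with distinct
centers meet in at most two points, which are symmetric in the line of centers.
So the pair $(\la(vB),\la(vgB))$ is either $\la(v)(x',1)$ or its mirror image
$\la(v)(B_t(x'),x'B_t(x'))$. The same argument applies to $A(v/g,g,t)$, and we
get
\begin{equation}\label{two}
\la(vB)/\la(v)\in\{x',B_t(x')\}\cap\{1/x,B_t(x)\}.
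\end{equation}

(a) Suppose $x'\ne x^{\pm1}$. Then for each $t$ either $B_t(x)=x'$ or
$B_t(x')=1/x$. One of these equations holds for two values of $t$. But
$B_t(y)=B_{t'}(y)$ with $t\ne t'$ forces $y=\pm1$, and then $B_t(y)=y$. So
$x'=x^{\pm1}$, a contradiction.

(b) If the left side of (\ref{two}) were not $B_t(x)$, it would equal $x=1/x$,
and then $B_t(x)=x$ after all. This proves the case $k=0$. The other two cases
follow from (\ref{ap}). \qed

\begin{lem}\label{inf}
Let $\om$ be a flex at $\eta$, let $x=g(\eta)$, and suppose $A(v,g,t)\subset U$.

(a) If $x\notin\R$ then, with $\kappa=(1-t^2)/|x-t|^2$,
$$
\om(vB)-\om(v)=\om(vgB)-\om(vg)=\kappa\,(\om(vg)-\om(v)).
$$
If moreover $A'(v,g,t)\subset U$, then $\om(vg)+\om(v/g)=2\om(v)$.

(b) If $x=\pm1$ and $\om(v)=\om(vg)=0$, then $\om(vB)=tx\,\om(vgB)$.
\end{lem}
\proof The relation (\ref{ap}) gives
$$
\om(vB)B_t(x)-t\,\om(vgB)\,xB_t(x)=\om(vg)x-t\,\om(v).
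$$
This implies (b). If $x\notin\R$, the equation determines the real numbers
$\om(vB)$ and $\om(vgB)$ uniquely. The stated values satisfy it because
$\kappa(x-t)=x(1+tB_t(x))$. For the last claim of (a), compare the two values of
$\om(vB)-\om(v)$ given by $A(v,g,t)$ and $A(v/g,g,t)$. \qed

\begin{lem}\label{par}
If $x\in S^1-\R$ and $\Re x\ne t$, then no two of the vectors
$1,\ x,\ B_t(x),\ xB_t(x)$ are parallel.
\end{lem}
\proof The ratios to be checked are $x$, $B_t(x)$,
$xB_t(x)=(x-t)/(\bar x-t)$ and $B_t(x)/x=(1-t\bar x)/(1-tx)$. The first two are
not real. Nor are the last two, since $x-t$ and $1-tx$ are neither real nor
purely imaginary. \qed

\section{Functionality theorems}\label{fun}

\begin{lem}\label{inward}
Let $G=-G$ be a finite spanning subset of a Euclidean space. There is $R_0$ such
that, whenever $\|\al\|>R_0$, some $\ga\in G$ satisfies
$\|\al+k\ga\|<\|\al\|$ for $k=1,2,3,4$.
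\end{lem}
\proof By compactness of the unit sphere there is $\eps>0$ such that for each
$\al$ some $\ga\in G$ has $\langle\al,\ga\rangle\le-\eps\|\al\|$. Now expand
$\|\al+k\ga\|^2$. \qed

In this section we work on $T^m$, with coordinates $w_1,\dots,w_m$. Let $D_R$ be
the set of $\al\in\Z^m$ with $\|\al\|\le R$. For $r\ge3$ put
$$
\G=\{\ga\in\Z^m:0<\|\ga\|_\infty\le r\},\qquad
E=D_R+\sum_{\ga\in\G}\{-\ga,0,\ga\},
$$
$$
b_J=\prod_{(\ga,t)\in J}B_t(w^\ga),\qquad
U=\{b_Jw^\al:\ J\subset\G\times\Theta,\ \al\in E\}.
$$
We say that $U$ is {\em large} if $r$ is sufficiently large and $R$ is
sufficiently large in terms of $r$. Fix $R_0$ as in Lemma \ref{inward} for all
symmetric spanning subsets of $\{-1,0,1\}^m$. We shall use two properties of a
large $U$.

\medskip
{\bf (I)} If $\al\in E$ and $\ga\in\G$, then
$\al\in\{\al'-\ga,\al',\al'+\ga\}\subset E$ for some $\al'$. Hence for all $J$
and $t$,
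$$
b_Jw^\al\in A'(b_{J-\{(\ga,t)\}}w^{\al'},\,w^\ga,\,t)\subset U .
$$

{\bf (II)} Let $G\subset\{-1,0,1\}^m$ be symmetric and spanning. Suppose that a
property of exponents holds on $D_{R_0}$, and passes from
$\al+\ga,\dots,\al+4\ga\in E$ to $\al\in E$ for each $\ga\in G$. Then it holds on
$E$.

\medskip
The first is clear from the definition of $E$. For the second, induction on the
norm gives the property on $D_R$. The set $E$ is a union of translates
$\be+D_R$, and for large $R$ we have $\be+D_{R_0}\subset D_R$. So the same
induction applies in each translate.

We extend a solution $\la$ linearly to the real Laurent polynomials with
exponents in $E$.

\begin{thm}\label{f1}
(The first functionality theorem.) Let $Y'\subset T^m$ be the common zero set of
real Laurent polynomials $F_1,\dots,F_l$. Suppose that the coordinatewise power
$\eta\mapsto\eta^{64}$ is injective on $Y'$. If $U$ is large, then every solution
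$\la$ with $\la(1)=1$ and
$$
\la(w^\al F_k)=0\qquad(\al\in\{0,\dots,63\}^m,\ k=1,\dots,l)
$$
is the evaluation at a point of $Y'$.
\end{thm}
\proof Put $a(\al)=\la(w^\al)$. By Lemma \ref{rev}(a),
\begin{equation}\label{R}
\frac{a(\al+\ga)}{a(\al)}=\Big(\frac{a(\al)}{a(\al-\ga)}\Big)^{\pm1}
\qquad(\ga\in\G;\ \al,\al\pm\ga\in E).
\end{equation}
Each identity in Steps 1 and 2 uses a finite set of instances of (\ref{R}), and
this set does not depend on $\la$. So for large $U$ these identities hold in any
prescribed bounded range of exponents.

{\bf Step 1.} Fix $\al,\ga$ and put $x_k=a(\al+(k+1)\ga)/a(\al+k\ga)$. By
(\ref{R}), either all $x_k$ equal the same number $\pm1$, or $x_k=x^{\eps_k}$
with $x^2\ne1$ and $\eps_k=\pm1$. In the second case (\ref{R}) for $2\ga$ shows
that $x_0x_1=1$ if and only if $x_2x_3=1$. This means that
$\eps_0\eps_1\eps_2\eps_3=1$. So in both cases
\begin{equation}\label{ext}
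x_1=x_2=x_3\ \Longrightarrow\ x_0=x_1 .
\end{equation}
Using also $\eps_1\eps_2\eps_3\eps_4=1$, we get $x_0=x_4$. That is,
$a(\al+4\ga)/a(\al)$ does not change when $\al$ is replaced by $\al+\ga$.

{\bf Step 2.} It follows that $a(\al+4\ga)a(\al-4\ga)=a(\al)^2$, and therefore
$$
a(\al+8\be)\,a(\al+8\be')=a(\al+4\be+4\be')^2=a(\al)\,a(\al+8\be+8\be').
$$
So $\chi_\al(\be):=a(\al+8\be)/a(\al)$ is multiplicative in $\be$ and depends on
$\al$ only modulo $8$. Step 1 gives $\chi_{\al+\ga}(\ga)=\chi_\al(\ga)$.
Replacing $\ga$ by $\ga+8\be$ and dividing, we get
$\chi_{\al+\ga}(8\be)=\chi_\al(8\be)$. Hence there is $\theta\in T^m$ such that
$$
a(\al+64e_j)=\theta_j\,a(\al),\qquad j=1,\dots,m,
$$
where $e_1,\dots,e_m$ is the standard basis.

{\bf Step 3.} Fix a cube in $\Z^m$ which contains $D_{R_0}$,
$\{0,\dots,63\}^m$ and all exponents occurring in the hypothesis. By Step 2 and
the finite Fourier transform, on this cube
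$$
a(\al)=\sum_{\eta^{64}=\theta}c_\eta\,\eta^\al .
$$
The hypothesis says that $\sum c_\eta F_k(\eta)\eta^\al=0$ for
$\al\in\{0,\dots,63\}^m$. Thus $c_\eta F_k(\eta)=0$, and $c_\eta\ne0$ implies
$\eta\in Y'$. By injectivity there is only one such $\eta$. Since $a(0)=1$, we
have $a(\al)=\eta^\al$ on the cube.

{\bf Step 4.} By (\ref{ext}) and (II) with $G=\{\pm e_j\}$, the equality
$a(\al)=\eta^\al$ holds on $E$. Induction on $|J|$, using (I) and Lemma
\ref{rev}(b), now gives $\la(b_Jw^\al)=b_J(\eta)\eta^\al$. \qed

\begin{thm}\label{f2}
(The second functionality theorem.) If $U$ is large, then for every flex $\om$
at every nonflat point $\eta\in T^m$ the function $\al\mapsto\om(w^\al)$ is
affine on $E$. If this function vanishes, then $\om=0$.
\end{thm}
\proof Call $\ga\in\Z^m$ {\em flat} if $\eta^\ga=\pm1$. The flat vectors form a
subgroup which omits some $e_j$. Put $\ga_k=e_k$ if $e_k$ is not flat, and
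$\ga_k=e_k+e_j$ otherwise. This is a basis of $\Z^m$ made of nonflat vectors.
For $k\ne l$ at least one of $\ga_k+\ga_l$ and $\ga_k+2\ga_l$ is nonflat, and
both lie in $\G$.

Suppose that all vectors occurring in $J$ are flat; this includes
$J=\emptyset$. We claim that $F(\al):=\om(b_Jw^\al)$ is affine. By Lemma
\ref{inf}(a),
\begin{equation}\label{J}
F(\al+\ga)+F(\al-\ga)=2F(\al)\qquad(\ga\in\G\hbox{ nonflat};\
\al,\al\pm\ga\in E).
\end{equation}
Take $N\ge2$ such that the box $\{\sum n_k\ga_k:|n_k|\le N\}$ contains
$D_{R_0}$. There are finitely many possible bases, so for large $R$ this box lies
in $E$ whatever $\eta$ is. By (\ref{J}) for the $\ga_k$, on the box $F$ is a
polynomial of degree at most one in each $n_k$. Apply (\ref{J}) at the points
with $n_k=n_l=0$, in a nonflat direction $\ga_k+\ga_l$ or $\ga_k+2\ga_l$. This
shows that $\partial^2F/\partial n_k\partial n_l=0$. So $F$ is affine on the box,
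and by (\ref{J}) and (II) it is affine on $E$.

Now assume that $\om(w^\al)=0$ on $E$. We prove $\om(b_Jw^\al)=0$ by induction on
$|J|$. If $J$ contains a pair $(\ga,t)$ with $\ga$ nonflat, use (I) and Lemma
\ref{inf}(a). Otherwise $F$ is affine. For $(\ga,t)\in J$, Lemma \ref{inf}(b)
gives $F(\al)=t\eta^\ga F(\al+\ga)$ on $D_R$. Since $t\eta^\ga\ne1$, the linear
part of $F$ vanishes, and then so does its constant term. \qed

\section{Lattice linkages}\label{lat}

Let $U$ be as in \S\ref{fun}. We now substitute for $w_1,\dots,w_m$ unimodular
functions on $T^n$, with $w_j=z_j$ for $j\le n$. Each $u\in U$ then gives a
function on $T^n$, which we denote by the same letter. Fix a finite set
$C\subset(0,1]$ containing $1$, and put
$$
S=\{\pm cu:\ c\in C,\ u\in U\}.
$$
The additive group $\Lambda$ generated by $S$ is free abelian of finite rank.
Choose a Euclidean norm $\|\cdot\|$ on $\Lambda\otimes_\Z\R$.

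\begin{dfn}
The vertices of the {\bf lattice linkage} $\tilde\L$ of radius $\rho$ are the
$f\in\Lambda$ with $\|f\|\le\rho$. Two vertices are joined if their difference
belongs to $S$ or to $\{2s:s\in S\}$, or equals $\pm(1+c)u$ with $c\in C$,
$u\in U$. The length of the edge is the constant modulus of this difference on
$T^n$. The base edge joins the constant functions $0$ and $1$.
\end{dfn}

Each $\zeta\in T^n$ gives a realization $\phi_\zeta(f)=f(\zeta)$. Elements of
the Zariski tangent space of a moduli scheme will be called {\em infinitesimal
deformations}. We regard them as maps from the vertex set to $\C$.

\begin{prop}\label{hom}
For sufficiently large $\rho$ the graph of $\tilde\L$ is connected, and:

(1) Every realization of $\tilde\L$ is the restriction of a homomorphism
$h:\Lambda\to\C$ such that $h(cu)=c\,h(u)$ for $c\in C$, $u\in U$.

(2) For every nonflat $\zeta$, every infinitesimal deformation of $\phi_\zeta$
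is the restriction of a homomorphism $\Lambda\to\C$.
\end{prop}
\proof Take $\rho_0\ge2\max_{s\in S}\|s\|$ which serves as the constant of Lemma
\ref{inward} for all symmetric spanning subsets of $S$. Fix paths with steps in
$S$ from $0$ to all lattice points of norm at most $\rho_0$. Fix also finitely
many closed paths at $0$ which generate the kernel of $\Z^S\to\Lambda$. Let the
ball of radius $\rho_1$ contain all these paths. Suppose that a map $\psi$ on the
vertex set satisfies $\psi(0)=0$ and
\begin{equation}\label{inc}
\psi(f+s)-\psi(f)=\psi(s)\qquad(s\in S,\ \|f\|\le\rho_1).
\end{equation}
Then $\psi|S$ extends to a homomorphism, which agrees with $\psi$ for
$\|f\|\le\rho_0$.

Choose $\rho$ with the following property. For each symmetric $S'\subset S$
which generates $\Lambda$, each lattice point of norm at most $\rho_1$ is joined
to $0$ by a path with steps in $S'$ inside the ball of radius $\rho-\rho_0$.
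Connectedness follows from Lemma \ref{inward}.

(1) Let $\phi$ be a realization. Three vertices $f-s,f,f+s$ with $s\in S$ span a
degenerate triangle, so $\phi(f)$ is the midpoint of $\phi(f\pm s)$. Fix $s\in S$
and put $d(f)=\phi(f+s)-\phi(f)$. If $s'\in S$ and $\|f\|\le\rho-\rho_0$, then
$d(f)$ is the midpoint of $d(f\pm s')$. These three vectors have the same length,
so they are equal. Hence (\ref{inc}) holds, and $\phi$ agrees with a homomorphism
$h$ for $\|f\|\le\rho_0$. By Lemma \ref{inward} and the midpoint property,
$\phi=h$ at all vertices. Finally,
$$
|h(u)+h(cu)|=1+c=|h(u)|+|h(cu)|,
$$
so $h(cu)=c\,h(u)$.

(2) For $s\in S$ let $S_s$ be the set of $s'\in S$ such that $s'(\zeta)$ is not
parallel to $s(\zeta)$. We first show that $S_s$ generates $\Lambda$. Choose $j$
with $\zeta_j\notin\R$, and suppose $cu\notin S_s$. By (I), for each
$t\in\Theta$ the function $u$ belongs to a set $A(v,z_j,t)\subset U$. If
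$t\ne\Re\zeta_j$, then by Lemma \ref{par} the other three members, multiplied by
$c$, lie in $S_s$. So (\ref{ap}) shows that $t^{-1}cu$ is in the group generated
by $S_s$. This holds for at least two of the numbers $t^{-1}=2,3,5$. They are
coprime, so $cu$ is in this group.

Let $\xi$ be an infinitesimal deformation of $\phi_\zeta$. The linearized edge
equations say that
$$
\xi(f+s)-\xi(f)=i\,\om(f,s)\,s(\zeta),\qquad \om(f,s)\in\R .
$$
If $s'\in S_s$, then summing around the nondegenerate parallelogram
$f$, $f+s$, $f+s+s'$, $f+s'$ gives $\om(f+s',s)=\om(f,s)$. Since $S_s$ generates
$\Lambda$, (\ref{inc}) holds for $\xi$. So $\xi$ agrees with a homomorphism $h$
for $\|f\|\le\rho_0$.

Let $f$ be a vertex of larger norm. Lemma \ref{inward} gives $s\in S$, and then
$s'\in S_s$, such that $f+s$ and $f+s'$ have smaller norm than $f$. By induction
$\xi=h$ at these two vertices. Then $\xi(f)-h(f)$ is orthogonal to both
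$s(\zeta)$ and $s'(\zeta)$, so it is zero. \qed

\section{Realization of subschemes of the torus}\label{real}

In this section we prove Theorem A.

{\bf Step 1: the data.} The ideal of ${\mf Y}$ is generated by even and odd
elements. An even element is a real Laurent polynomial in the $z_j$, and so is
$i$ times an odd element. So there are real Laurent polynomials $f_1,\dots,f_l$
whose real and imaginary parts generate this ideal. Scale them so that their
coefficients lie in $[-1,1]$. Let $C$ consist of $1$ and the absolute values of
the nonzero coefficients. If ${\mf Y}$ is defined over $\Q$, take instead integer
coefficients and $C=\{1\}$; then all edges will have length $1$ or $2$.

Let $w_1,\dots,w_m$ be the following functions on $T^n$:
\begin{itemize}
\item $z_1,\dots,z_n$;
\item $B_c(z_j)$, for all $j$ and all $c\in C-\{1\}$;
\item $(1000+z^\ga-z^{-\ga})/(1000-z^\ga+z^{-\ga})$, for $\ga=e_j$ and
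$\ga=e_j+e_k$, $j\le k$.
\end{itemize}
Thus $w_k=N_k(z)/Q_k(z)$, where $Q_k$ has no zeros on $T^n$ and the coefficients
of $N_k,Q_k$ lie in the additive group generated by $C$. The set
$Y'=w(Y)\subset T^m$ is the zero set of the polynomials $f_k$ and $Q_kw_k-N_k$.

The functions of the third kind have argument at most $0.004$ in absolute value.
So their $64$-th powers determine all $\Im z_j$ and $\Im(z_jz_k)$. If some
$\Im z_j\ne0$, then $\Im z_j^2$ determines $\Re z_j$, and then $\Im(z_jz_k)$
determines $\Re z_k$. Since $Y$ has at most one flat point, the $64$-th power is
injective on $Y'$.

Take $U$ large for Theorems \ref{f1} and \ref{f2}. Let $\tilde\L$ be a lattice
linkage as in Proposition \ref{hom} whose vertices include all $w^\al f_k$ with
$\al\in\{0,\dots,63\}^m$. Let $P_j$ be the vertex $z_j$. It is joined to $0$ by
an edge of length $1$, so the input map is a morphism
$p:{\mf M}(\tilde\L)\to{\mf T}^n$. The formula $\zeta\mapsto\phi_\zeta$ defines a
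section $\Phi$ of $p$ over a Zariski neighborhood of $T^n$. Indeed, the edge
equations hold on $T^n$, which is Zariski dense in the reduced scheme
${\mf T}^n$.

\medskip
{\bf Step 2: $\Phi$ is a local isomorphism at each nonflat $\zeta\in T^n$.} Let
$\xi$ be an infinitesimal deformation of $\phi_\zeta$ which vanishes at all
$P_j$. We claim that $\xi=0$. By Proposition \ref{hom}(2), $\xi$ is additive.
Write $\xi(cu)=i\,\om_c(u)\,cu(\zeta)$. Then each $\om_c$ is a flex of $U$ at
$w(\zeta)$. By Theorem \ref{f2} it is an affine function of the exponent on
monomials. Moreover $\om_1(1)=\om_1(z_j)=0$.

Let $c\in C-\{1\}$ and $\delta=\om_c-\om_1$. Choose $j$ with
$x:=\zeta_j\notin\R$. Recall that $b:=B_c(z_j)$ is one of the $w_k$. For
$v\in\{1,w_1,\dots,w_m\}$ the identity $vb-c\,vz_jb=vz_j-c\,v$ is an additive
relation between four elements of $S$. Applying $\xi$ to it, we get
$$
\om_1(b)\,(x-c)=c\,\big[\delta(vz_jb)\,xB_c(x)-\delta(v)\big].
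$$
The left side does not depend on $v$, and $xB_c(x)-1=(x^2-1)/(1-cx)\ne0$.
Comparing $v=w_k$ with $v=1$, we see that $\delta$ is constant on monomials. The
equation now reads
$$
\om_1(b)=c\,\delta\,\frac{x-\bar x}{|x-c|^2}.
$$
The left side is real and the right side is purely imaginary, so $\delta=0$. Thus
all $\om_c$ agree with $\om_1$ on monomials.

Now apply $\xi$ to the identity $Q_kw_k=N_k$. This gives
$\om_1(w_k)Q_k(\zeta)w_k(\zeta)=0$, so $\om_1(w_k)=0$ for all $k$. Hence every
$\om_c$ vanishes on monomials. By Theorem \ref{f2}, $\om_c=0$, and so $\xi=0$.

The local ring of ${\mf M}(\tilde\L)$ at $\phi_\zeta$ therefore has embedding
dimension at most $n$. The map $\Phi^*$ sends it onto the local ring of
${\mf T}^n$ at $\zeta$, which is regular of dimension $n$. So the first ring is
also regular of dimension $n$, and $\Phi^*$ is an isomorphism.

\medskip
{\bf Step 3: gluing.} Form $\L$ from $\tilde\L$ by identifying the vertices
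$w^\al f_k$, $\al\in\{0,\dots,63\}^m$, with the vertex $0$. For $\zeta\in Y$ the
realization $\phi_\zeta$ descends to $\L$. As $Y\ne\emptyset$, no loops arise,
and edges which acquire the same endpoints have the same length; we merge them.
Thus ${\mf M}(\L)$ is the closed subscheme of ${\mf M}(\tilde\L)$ given by the
equations $\phi(w^\al f_k)=0$. Its preimage under $\Phi$ is defined by the real
and imaginary parts of the $f_k$, so it coincides with ${\mf Y}$ on the domain of
$\Phi$.

By Proposition \ref{hom}(1), a realization of $\L$ comes from a homomorphism $h$
with $h(cu)=c\,h(u)$. Then $\la(u)=h(u)$ is a solution which satisfies the
hypothesis of Theorem \ref{f1}. Hence the realization is $\phi_\zeta$ for some
$\zeta\in Y$. So $p$ and $\Phi$ are mutually inverse entire rational maps between
$\M(\L)$ and $Y$.

Finally, suppose that $Y$ has no flat points. Being a section, $\Phi$ is an
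immersion. By Step 2 it induces isomorphisms between the local rings of ${\mf Y}$
and ${\mf M}(\L)$ at all real points. So it maps a Zariski neighborhood of $Y$ in
${\mf Y}$ isomorphically onto a Zariski neighborhood of $\M(\L)$ in
${\mf M}(\L)$. Theorem A follows. \qed

\section{Classification of moduli schemes and moduli spaces}\label{final}

Let $\L$ be a linkage with $d+2$ vertices. Choose a spanning tree containing
$e^*$. The directions of its other edges identify the moduli scheme of the tree
with ${\mf T}^d$. Thus ${\mf M}(\L)$ is an invariant closed subscheme of
${\mf T}^d$, and its flat points are the collinear realizations.

\begin{lem}\label{coll}
(a) At a collinear realization the Zariski tangent space of ${\mf M}(\L)$ has
dimension $d$. If ${\mf M}(\L)$ is nonsingular there, then
${\mf M}(\L)={\mf T}^d$ and $L$ is a tree.

(b) If $\L$ has two collinear realizations, then $\M(\L)$ retracts onto a circle.
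\end{lem}
\proof (a) The linearized equations say that $\xi(v_1)=\xi(v_2)=0$ and that
$\Re\xi$ takes equal values at the ends of each edge. Their solutions form a
space of dimension $d$. If the point is nonsingular, then ${\mf M}(\L)$ has
dimension $d$, so it is the whole integral scheme ${\mf T}^d$. The distance
between nonadjacent vertices of the tree is not constant on $T^d$, so $L$ has no
further edges.

(b) Let $\phi\ne\psi$ be collinear realizations. On each edge their edge vectors
are equal or opposite. Hence $\frac12(\phi+\psi)+\frac z2(\phi-\psi)$ is a
realization for every $z\in S^1$. On some edge the vectors are opposite. The
direction of this edge is a map $\M(\L)\to S^1$ which equals $\pm z$ on our
circle. \qed

In particular Theorem A fails for $Y=\{\pm1\}\subset T^1$.

\medskip\noindent
{\it Proof of Theorem B:} If $\L$ has no collinear realization, the
scheme-theoretic closure of ${\mf M}(\L)$ in $(\P^1)^d$ belongs to class (2) and
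has no new real points. The converse follows from Lemma \ref{proj} and Theorem A,
since the input map is equivariant. \qed

\noindent
{\it Proof of Theorem B$'$:} Let ${\mf S}={\rm Spec}\,\R[x]/I$ have compact real
locus. By Schm\"udgen's theorem \cite{S}, a polynomial which is positive on this
locus is a sum of squares modulo $I$. So $N-|x|^2\equiv\sum g_k^2$ for some
$N>0$, and $(x,g)$ is a closed embedding of ${\mf S}$ in a sphere. Its projective
closure has no new real points. Thus we may assume that ${\mf S}$ is projective.

Apply Lemma \ref{proj} to ${\mf S}\sqcup{\mf S}$, with the involution which
exchanges the two copies. Include in the list $s_1,\dots,s_n$ the function $s_1$
equal to $1$ on the first copy and to $-1$ on the second. Then $z_1=\pm i$. In
the linkage given by Theorem A, fix $P_1$ at $i$, in addition to $v_1$ and $v_2$.
\qed

\noindent
{\it Proof of Corollary C:} Lemma \ref{man} and Theorem A realize every free
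involution. Conversely, suppose that ${\mf M}(\L)$ is nonsingular. By Lemma
\ref{coll}(a), either $\si$ is free or $M$ is a torus, and a torus has a free
involution.

Now suppose only that $\M(\L)$ is a smooth submanifold diffeomorphic to $M$, and
that $H^1(M;\R)=0$. By Lemma \ref{coll}(b), $\si$ has at most one fixed point. A
smooth involution of a closed manifold of positive dimension cannot have exactly
one fixed point \cite{CF}. So $\si$ is free. \qed

\noindent
{\it Proof of Theorem D:} Lemma \ref{one} and Theorem A realize every such $X$.
Conversely, let $\M(\L)\subset T^d$ have exactly one flat point, and let $A$ be
its ring of polynomial functions. In the notation of Lemma \ref{odd}, $A/I$ is a
quotient of $\R[x_1,\dots,x_d]/(x_j^2-1)$ supported at one point. So $A/I=\R$.
Odd generators of $A$ then embed $\M(\L)$ as a symmetric algebraic set containing
the origin. The last assertion is Lemma \ref{coll}(b). \qed

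\begin{rem}
In Theorem B it is not enough for the involution to be free on real points. For
example, the round sphere $S^2$ is not entire birationally isomorphic to any
moduli space. Otherwise, by the proof of Corollary C, the linkage would have no
collinear realization. The closure of $\M(\L)$ in $(\P^1)^d$ would then be a
rational surface with a free involution. Pulling back a resolution of the
quotient, we would get a smooth projective rational surface with a free
involution. This contradicts $\chi({\cal O})=1$.
\end{rem}

\section{A brief account of earlier work}\label{hist}

The universality theorem with finitely many copies is due to Kapovich and
Millson \cite{KM}; it goes back to Kempe \cite{Ke} and to lectures of Thurston.
King obtained a single copy by allowing cables \cite{K1}, and treated sets with a
reflection symmetry, again up to finitely many copies \cite{K2}. Jordan and
Steiner \cite{JS} realized all closed orientable surfaces. Kourganoff \cite{Ko}
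asked whether one copy can always be achieved when several vertices may be
fixed. For the Euclidean plane the set-theoretic part of Theorem B$'$ gives the
positive answer. The point of the present paper is to prescribe, beyond this, the
reflection and the scheme, and to determine which of them occur.

Several of our tools are borrowed. Coupled antiparallelograms appear in Kempe's
reversor \cite{Ke}. Their degenerate realizations were dealt with in \cite{A},
and ladders of antiparallelograms are used in \cite{G}. The midpoint argument in
Proposition \ref{hom}(1) is that of the rigidified parallelogram of \cite{KM}.
The circle in Lemma \ref{coll}(b) is the one-dimensional case of the leapfrog
lemma, see \cite{BC}.

Schicho, Tewari and Warren \cite{STW} used the fact that the reflection ramifies
only at collinear realizations to prove that the configuration curve of a generic
linkage has genus zero or odd genus. The easy direction of Theorem B rests on the
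same observation. The other direction shows that, for arbitrary linkages without
collinear realizations, it is the only restriction in any dimension.

\end{document}
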